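\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bdy}{\partial}
\newcommand{\from}{\colon}
\newcommand{\avg}[1]{\langle #1 \rangle}

\title[Effective drilling by quasiconformal correction]
{Effective drilling of tame hyperbolic 3-manifolds by quasiconformal correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32, 30F40}

\begin{document}

\begin{abstract}
We give a short proof of the effective drilling theorem of Futer, Purcell, and
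Schleimer for tame hyperbolic 3-manifolds, with slightly better constants. We
drill one copy of the link from an arbitrary sequence of finite-volume
approximations and pass to a limit, making no attempt to preserve end
invariants along the way. Only the conformal boundary can come out wrong, and a
single quasiconformal deformation repairs it. An elementary estimate on the
boundary values of bilipschitz maps bounds the cost of the repair.
\end{abstract}

\maketitle

\section{Introduction}

When a short geodesic is drilled out of a hyperbolic 3-manifold, the geometry
away from that geodesic hardly changes. The standard tool for measuring the
change is the cone deformation theory of Hodgson and Kerckhoff~\cite{HK}, which
Bromberg carried over to geometrically finite manifolds~\cite{Bromberg}. With
it, Brock and Bromberg proved a uniform bilipschitz estimate~\cite{BB}. Futer,
Purcell, and Schleimer found explicit constants, first in finite
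volume~\cite{FPS1} and then for all tame manifolds. The main theorem of their
second paper is the following.

\begin{theorem}[Effective drilling, {\cite[Theorem 1.2]{FPS2}}]\label{Thm:FPS}
Suppose that $0<\epsilon\le\log 3$ and $J>1$, and that $\Sigma$ is a geodesic
link of total length
\[
\ell<\frac14\min\left\{\frac{\epsilon^5}{6771\cosh^5(0.6\epsilon+0.1475)},\
\frac{\epsilon^{5/2}\log J}{11.35}\right\}
\]
in a tame hyperbolic 3-manifold $Y$. Then there are a hyperbolic structure $Z$
on $Y-\Sigma$ having the end invariants of $Y$, and $J$--bilipschitz inclusions
$Y^{\ge\epsilon}\hookrightarrow Z^{\ge\epsilon/1.2}$ and
$Z^{\ge\epsilon}\hookrightarrow Y^{\ge\epsilon/1.2}$.
\end{theorem}

The purpose of this paper is to give a simpler proof. It yields a little more.

\begin{theorem}\label{Thm:Main}
Suppose that $0<\epsilon\le\log 3$, and that $\Sigma$ is a geodesic link of
total length
\begin{equation}\label{Eqn:Hyp}
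\ell<\frac{\epsilon^5}{4\cdot 6771\cosh^5(0.6\epsilon+0.1475)}
\end{equation}
in a tame hyperbolic 3-manifold $Y$. Then there are a hyperbolic structure $Z$
on $Y-\Sigma$ having the end invariants of $Y$, and
$\exp(43\,\ell/\epsilon^{5/2})$--bilipschitz inclusions
\[
\varphi\from Y^{\ge\epsilon}\hookrightarrow Z^{\ge\epsilon/1.06},\qquad
\psi\from Z^{\ge\epsilon}\hookrightarrow Y^{\ge\epsilon/1.06}.
\]
\end{theorem}

Since $43<4\cdot 11.35$, Theorem~\ref{Thm:Main} implies Theorem~\ref{Thm:FPS}.

\subsection{Drilling first, correcting afterwards}
The proof in \cite{FPS2} produces $Z$ at the outset, from the realization
theorem for end invariants. It then builds matched sequences of geometrically
finite approximations to $Y$ and to $Z$, with equal conformal boundaries at
every stage. The approximation theorem of Namazi and Souto and the ending
lamination theorem show that the second sequence converges to $Z$. Both
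sequences are closed up along a common circle packing, so that four copies of
$\Sigma$ have to be drilled symmetrically.

Almost all of this work goes into keeping the end invariants fixed. Our
observation is that one may let them go. Take \emph{any} finite-volume
manifolds converging to $Y$, drill \emph{one} copy of $\Sigma$ from each, and
let $Z'$ be a geometric limit of the results. The finite-volume estimates give
an $e^\beta$--bilipschitz map between the thick parts of $Y$ and $Z'$, where
$\beta=10.7\,\ell/\epsilon^{5/2}$. This map forces $Z'$ to have the right
topology and the right ending laminations. It also shows that the conformal
boundary is wrong by a dilatation of at most about $e^{2\beta}$. A
quasiconformal deformation removes that error at a bilipschitz cost of about
$e^{3\beta}$. The total, about $e^{4\beta}$, fits within the factor of $4$ that
\cite{FPS2} spends on the four copies of $\Sigma$.

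We share four external inputs with \cite{FPS2}: the finite-volume estimates of
\cite{FPS1}, the $\log 3$ theorem, the density theorem, and Brooks' theorem.
The idea of reducing to finite volume through the last two is taken from
\cite{FPS2}; related constructions appear in \cite{PS,FuPS}. Here they serve
only to show that an approximating sequence exists. The one further input is
the Reimann--McMullen extension of a quasiconformal conjugacy.

In return, the realization, approximation, hyperbolization, and ending
lamination theorems are never invoked, although they of course stand behind the
density theorem. We use no algebraic limits and no equivariance of the drilling
maps. We also never transport a circle packing from one Kleinian group to
another. That step of \cite{FPS2} is delicate, because roundness depends on the
projective structure of the boundary and not only on its conformal structure;
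see~\cite{KMT}. A different approach to drilling, in finite volume and without
explicit constants, is due to Hamenst\"adt and J\"ackel~\cite{HJ}.

\subsection{Organization}
Section~\ref{Sec:Tools} states the results that we quote.
Section~\ref{Sec:Boundary} bounds the boundary dilatation of a bilipschitz map.
We construct $Z'$ in Section~\ref{Sec:Limit} and determine its topology and
ends in Section~\ref{Sec:Ends}. The correction is made in
Section~\ref{Sec:Drilling}.

\section{Tools from Kleinian groups}\label{Sec:Tools}

Hyperbolic manifolds are complete, connected, and oriented. As in \cite{FPS2},
the manifold $Y$ is non-elementary.

\subsection{Thick and thin parts}
Let $\rho(x)$ be twice the injectivity radius at a point $x$ of a hyperbolic
3-manifold $N$. We write $N^{\ge s}=\{\rho\ge s\}$, and similarly $N^{>s}$ and
$N^{<s}$. The next result rests on work of Culler and Shalen~\cite{CS}; see
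\cite[Proposition 3.12]{Shalen}. It does not require $\pi_1N$ to be finitely
generated.

\begin{theorem}[The $\log 3$ theorem]\label{Thm:Log3}
If $N$ has infinite volume, then every component of $N^{<\log 3}$ is a tube
about a closed geodesic or a horocusp of rank one or two.
\end{theorem}

We call these the \emph{thin components} of $N$. Each is $\pi_1$--injective and
is foliated, away from its core, by level surfaces of $\rho$. These are tori or
open annuli, and $\rho$ increases strictly as one moves outward. In particular,
$N^{>s}$ is connected for $s<\log 3$.

An embedding is \emph{$J$--bilipschitz} if it changes the length of every path
by a factor of at most $J$. Suppose that $\Psi$ is such an embedding between
open subsets of hyperbolic 3-manifolds, and that its domain contains the closed
$r$--ball about $x$. A geodesic from $\Psi(x)$ of length less than $r/J$ lifts
to a path from $x$. Hence every $x'$ in the domain satisfies
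\begin{equation}\label{Eqn:Lower}
d(\Psi(x),\Psi(x'))\ge J^{-1}\min\{r,\,d(x,x')\}.
\end{equation}

\subsection{End invariants}\label{Sec:EndInv}
Let $N=\HH^3/\Gamma$ be tame and of infinite volume. Its conformal boundary is
$\bdy_cN=\Omega(\Gamma)/\Gamma$, where $\Omega(\Gamma)$ is the domain of
discontinuity. Let $N_0$ be the complement of the cusp components of
$N^{<0.99}$. Every end of $N_0$ has a neighborhood
$\calE\cong F\times[0,\infty)$, with $F$ a compact surface. If the end faces a
component of $\bdy_cN$, its invariant is the marked conformal structure on that
component. Otherwise the end is \emph{degenerate}, and its invariant is the
ending lamination.

Call a sequence of essential, non-peripheral simple closed curves on $F$
\emph{exiting} if the curves are homotopic in $\calE$ to loops of bounded
length that leave every compact set. An end is degenerate if and only if it has
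an exiting sequence. Every exiting sequence accumulates in $\mathcal{PML}(F)$
only at laminations supported on the ending lamination~\cite{Bonahon,Canary}.
(This is usually phrased using closed geodesics. The two forms agree, because a
loop of bounded length lies within bounded distance of its geodesic, or of the
tube about it.)

Thus a homeomorphism $H\from Y-\Sigma\to Z$ exhibits $Z$ as a hyperbolic
structure on $Y-\Sigma$ with the end invariants of $Y$ provided that:
\begin{enumerate}
\item[(E1)] up to isotopy, $H$ carries the horocusps of $Y$ and the punctured
tubes about $\Sigma$ onto a full collection of horocusps of $Z$;
\item[(E2)] $H$ carries degenerate ends to degenerate ends, respecting ending
laminations;
\item[(E3)] $H$ extends to a conformal homeomorphism $\bdy_cY\to\bdy_cZ$.
\end{enumerate}

The following theorem is \cite[Corollary B.23]{McMullen}, which builds on
Reimann~\cite{Reimann}.

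\begin{theorem}[Visual extension]\label{Thm:Visual}
A $K$--quasiconformal homeomorphism of $\bdy\HH^3$ that conjugates one Kleinian
group to another extends continuously to an equivariant $K^{3/2}$--bilipschitz
diffeomorphism of $\HH^3$.
\end{theorem}

\subsection{Finite-volume approximation}
Geometric convergence $N_n\to N$ means that there are embeddings $j_n$, of the
terms of an exhaustion of $N$ into $N_n$, whose pulled-back metrics converge
smoothly on compact sets. Injectivity radii converge along with the metrics,
and a sequence of pointed manifolds has a convergent subsequence if $\rho$ is
bounded below at the basepoints~\cite[Chapter 3]{CEG}. A null-homotopic loop
bounds a disk at a distance from the loop no greater than its length. So for a
fixed loop $\alpha$ in $N$ and all large $n$, the loop $j_n\alpha$ is
null-homotopic exactly when $\alpha$ is.

\begin{theorem}[Density, {\cite[Corollary 12.3]{NS}}; see also \cite{Ohshika}]
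\label{Thm:Density}
Every tame hyperbolic 3-manifold is a geometric limit of geometrically finite
ones.
\end{theorem}

\begin{theorem}[Brooks \cite{Brooks}]\label{Thm:Brooks}
For every $K>1$, a geometrically finite hyperbolic 3-manifold has a
$K$--quasiconformal deformation such that the interior of the deformed convex
core embeds isometrically in a finite-volume hyperbolic 3-manifold.
\end{theorem}

This is contained in the proof of \cite[Theorem 2]{Brooks}; see
\cite[Lemma 2.3]{HP} for the treatment of cusps. The deformation gives the
conformal boundary a circle packing, and one then reflects in the circles and
in their duals. We need only the conclusion.

\begin{lemma}\label{Lem:Approx}
Every tame hyperbolic 3-manifold $Y$ is a geometric limit of finite-volume ones.
\end{lemma}

\begin{proof}
By Theorem~\ref{Thm:Density} and a diagonal argument, we may assume that
$Y=\HH^3/\Gamma$ is geometrically finite and of infinite volume. Then
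$\Omega(\Gamma)$ is dense in the sphere. Fix $R>0$ and a point $o\in\HH^3$
lying over $y\in Y$. Choose finitely many points of $\Omega(\Gamma)$, in
distinct orbits, whose convex hull contains $B(o,R+2)$. Near each point choose
two half-spaces, so small that all of them embed disjointly in $Y-B(y,R+1)$.
Delete these half-spaces and glue the two planes of each pair together.

By Klein combination the resulting manifold is geometrically finite, and its
limit set has a point in the closure of each half-space. So if the half-spaces
are small enough, its convex core contains $B(y,R+1)$. Apply
Theorem~\ref{Thm:Brooks} with $K$ close to $1$. Suitably normalized, the
conjugacy and its visual extension are close to the identity. The deformed
convex core therefore contains a $K^{3/2}$--bilipschitz copy of $B(y,R)$, and
so does a finite-volume manifold. Now let $K\to1$ and $R\to\infty$.
\end{proof}

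\subsection{Drilling in finite volume}
The finite-volume drilling theorem of \cite{FPS1} is assembled from the
following statements, all of which appear in \cite[Section 1.3]{FPS1}.

\begin{theorem}[Futer--Purcell--Schleimer]\label{Thm:Cone}
Let $\Sigma$ be a geodesic link of total length $\ell\le0.0996$ in a
finite-volume hyperbolic 3-manifold $V$. There is a family of hyperbolic
cone-manifolds $M_t=(V,\Sigma,g_t)$, running from the complete metric on
$V-\Sigma$ to the metric of $V$, with the following properties.
\begin{enumerate}
\item[(a)] If $0<s\le\log3$, if $1<\lambda\le e^{1/5}$, and if
\[
\ell\le\frac{s^5\log\lambda}{496.1\,\lambda^5\cosh^5(\lambda s/2+0.1475)},
\]
then $M_t^{\ge s}\subset M_{t'}^{>s/\lambda}$ for all $t,t'$.
\item[(b)] If $0<\delta\le0.938$ and $\ell\le\delta^2/17.11$, then on any
submanifold that lies in $M_t^{\ge\delta}$ for every $t$, the identity map
between any two of the metrics $g_t$ is
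$\exp(7.193\,\ell/\delta^{5/2})$--bilipschitz.
\end{enumerate}
\end{theorem}

From now on we assume \eqref{Eqn:Hyp}, and set
\[
\lambda=1.05,\qquad a=\min\{\epsilon/\lambda,\ 0.84\},\qquad
\beta=10.7\,\ell/\epsilon^{5/2}.
\]
The right side of \eqref{Eqn:Hyp} increases with $\epsilon$ and is less than
$\epsilon^5/27084$. It follows that $\ell<1.36\times10^{-5}$ and
$\beta<10^{-3}$.

\begin{corollary}\label{Cor:Finite}
Suppose that $V$ has finite volume and that $\Sigma\subset V$ satisfies
\eqref{Eqn:Hyp}. Let $W$ be $V-\Sigma$ with its complete hyperbolic metric, and
let $\iota\from V-\Sigma\to W$ be the identity. Then:
\begin{enumerate}
\item $\iota(V^{\ge s})\subset W^{\ge s/\lambda}$ for all $s\in[a,\log3]$;
\item $\iota$ is $2$--bilipschitz on $V^{>a}$ and $e^\beta$--bilipschitz on
$V^{>\epsilon/\lambda}$.
\end{enumerate}
The same statements hold for $\iota^{-1}$, with $V$ and $W$ exchanged.
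\end{corollary}

\begin{proof}
For $\lambda=1.05$, the bound in Theorem~\ref{Thm:Cone}(a) exceeds
\[
\theta(s)=\frac{s^5}{13000\cosh^5(0.525s+0.1475)},
\]
which is increasing on $(0,\log3]$. We have
$\theta(0.84)>1.41\times10^{-5}>\ell$. We also have
$\theta(\epsilon/\lambda)>\ell$, because $13000\lambda^5<27084$. So (a) applies
to every $s\in[a,\log 3]$, which gives (1).

For (2), apply (b) twice. The choice $\delta=\epsilon/1.38\le a/\lambda$ gives a
constant below $e^{2\beta}<2$ on $V^{>a}$. The choice
$\delta=\epsilon/1.172\le\min\{\epsilon/\lambda^2,0.938\}$ gives the constant
$e^\beta$ on $V^{>\epsilon/\lambda}$, since $7.193\cdot1.172^{5/2}<10.7$. In
both cases $\ell\le\delta^2/17.11$. The argument is symmetric in $V$ and $W$.
\end{proof}

\section{Boundary values of bilipschitz maps}\label{Sec:Boundary}

The map $(x,y,t)\mapsto(e^\beta x,e^{-\beta}y,t)$ of upper half-space is
$e^\beta$--bilipschitz, and has dilatation $e^{2\beta}$ on the boundary. We show
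that to first order nothing is worse. The proof combines the rescaling argument
from Mostow rigidity with a length--area estimate.

\begin{proposition}\label{Prop:Dilatation}
Let $B\subset\HH^3$ be an open half-space that meets $\bdy\HH^3$ in the open
disk $D$. Let $\Psi\from B\to\HH^3$ be an orientation-preserving
$e^\beta$--bilipschitz embedding. Then $\Psi$ extends continuously to $D$. Near
each point of $D$, the extension is an open embedding into
$\HH^3\cup\bdy\HH^3$, and its boundary values are $K$--quasiconformal for
\[
K=\exp(2\beta+3\beta^2).
\]
\end{proposition}

\begin{proof}
A small half-space $B'$ about a point of $D$ is as far as we like from the
plane $\bdy B$. By \eqref{Eqn:Lower}, $\Psi$ takes geodesics of $B'$ to paths
that are $e^\beta$--bilipschitz on as large a scale as we like, and hence to
uniform quasigeodesics. So $\Psi|_{B'}$ is a quasi-isometric embedding, and it
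extends to a quasiconformal embedding $f$ of the ideal disk of $B'$. The
extended map is open by invariance of domain.

It remains to bound the dilatation of $f$ at a point where $f$ has an
invertible derivative $A$, since almost every point is of this kind. Choose
upper half-space coordinates $(z,t)$, with $z=x+iy$, in which this point and its
image are $0$. Let $\sigma_1\ge\sigma_2$ be the singular values of $A$, and
rotate so that $|Ae_1|=\sigma_1$.

As $r\to0$, the maps $v\mapsto\Psi(rv)/r$ are uniform quasi-isometric
embeddings of larger and larger half-spaces, with boundary values tending to
$A$. A subsequence converges to an $e^\beta$--bilipschitz map $G=(w,\tau)$ of
$\HH^3$ with boundary values $A$. The bilipschitz map $(z,t)\mapsto(Az,t)$ has
the same boundary values, so it lies at bounded distance from $G$. Writing
$u=\tau/t$, we obtain a constant $C$ such that
\begin{equation}\label{Eqn:Shadow}
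|\log u|\le C,\qquad |w-Az|\le Ct.
\end{equation}
Write the Euclidean derivative of $G$, which exists almost everywhere, as $uM$.
The singular values of $M$ lie in $[e^{-\beta},e^\beta]$. Set $p=|Me_1|$ and
$q=|Me_3|$, where $e_3$ is vertical.

Let $\avg{\cdot}$ denote the average over the box $Q=[0,e^{2n}]^2\times[1,e^n]$
with respect to the measure $dx\,dy\,dt/t$. As $n\to\infty$,
\begin{equation}\label{Eqn:Averages}
\avg{up}\ge\sigma_1-o(1),\qquad \avg{q}\ge1-o(1),\qquad
\avg{u^2|\det M|}\le\sigma_1\sigma_2+o(1).
\end{equation}
All three follow from \eqref{Eqn:Shadow}. For the first, integrate
$|\bdy_xw|\le up$ along horizontal segments of $Q$, across which $w$ changes by
at least $\sigma_1e^{2n}-2Ce^n$. For the second, integrate
$|t\,\bdy_t\log\tau|\le q$ along vertical segments, across which $\log\tau$
changes by at least $n-2C$. For the third, note that $u^2|\det M|$ is the
Jacobian of the injective map $G$ for our measure. The image $G(Q)$ lies over
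the $Ce^n$--neighborhood of $A([0,e^{2n}]^2)$, between the heights $e^{-C}$ and
$e^{n+C}$.

Next we make a pointwise estimate. Let $m_1,m_2$ be the singular values of the
restriction of $M$ to the span of $e_1$ and $e_3$. Then
\[
2pq\le p^2+q^2=m_1^2+m_2^2\le2m_1m_2\cosh2\beta,
\qquad |\det M|\ge e^{-\beta}m_1m_2.
\]
Since $p\le e^\beta$ and $q+1/q\le2\cosh\beta$, it follows that
\begin{equation}\label{Eqn:Pointwise}
\frac{p^2}{|\det M|}\le e^\beta\cosh(2\beta)\,\frac pq
\le e^{2\beta}\cosh(2\beta)\,(2\cosh\beta-q).
\end{equation}
By the Cauchy--Schwarz inequality,
$\avg{up}^2\le\avg{u^2|\det M|}\,\avg{p^2/|\det M|}$. Substituting
\eqref{Eqn:Averages} and \eqref{Eqn:Pointwise}, and letting $n\to\infty$, gives
\[
\frac{\sigma_1}{\sigma_2}\le e^{2\beta}\cosh(2\beta)\,(2\cosh\beta-1)
\le e^{2\beta}\,e^{2\beta^2}\,e^{\beta^2}. \qedhere
\]
\end{proof}

\section{Drilling in the limit}\label{Sec:Limit}

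In this section and the next, $Y$ is tame and of infinite volume, and
$\Sigma\subset Y$ satisfies \eqref{Eqn:Hyp}. Each component of $\Sigma$ is the
core of a thin component of $Y$.

\begin{proposition}\label{Prop:Limit}
There are a hyperbolic 3-manifold $Z'$ of infinite volume and embeddings
$h\from Y^{>a}\to Z'$ and $k\from (Z')^{>a}\to Y$ with the following properties.
\begin{enumerate}
\item\label{Itm:Inverse} The compositions $kh$ and $hk$ are the identity
wherever they are defined.
\item\label{Itm:Thick} For $s\in(a,\log3]$, both $h$ and $k$ carry the
$s$--thick part into the $(s/\lambda)$--thick part.
\item\label{Itm:Bilip} Both maps are $2$--bilipschitz, and are
$e^\beta$--bilipschitz where $\rho>\epsilon/\lambda$.
\item\label{Itm:Loops} Let $S\subset Y^{>a}$ be a level surface in a thin
component $U$. A loop $\alpha$ in $S$ is null-homotopic in $U-\Sigma$ if and
only if $h\alpha$ is null-homotopic in $Z'$.
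\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Approx}, there are finite-volume manifolds $V_n\to Y$, with
approximating embeddings $j_n$. Closed geodesics in negative curvature persist
under small perturbations of the metric. So, after adjusting the $j_n$ by
diffeomorphisms tending to the identity, we may assume that
$\Sigma_n=j_n(\Sigma)$ is a geodesic link. Its length tends to $\ell$, and so
satisfies \eqref{Eqn:Hyp} for large $n$. Let
$\iota_n\from V_n-\Sigma_n\to W_n$ be the map of Corollary~\ref{Cor:Finite}.

Fix $y\in Y^{\ge\log3}$. For large $n$ we have $\rho\ge1$ at the point
$\iota_nj_n(y)$. With these basepoints, a subsequence of the $W_n$ converges to
a pointed manifold $(Z',z)$, with approximating embeddings $j_n'$. Put
\[
h_n=(j_n')^{-1}\circ\iota_n\circ j_n .
\]
Since $Y^{>a}$ is connected, Corollary~\ref{Cor:Finite} shows that on any
compact subset of $Y^{>a}$, the maps $h_n$ are eventually defined, uniformly
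bounded, and uniformly bilipschitz. By the Arzel\`a--Ascoli theorem, a
subsequence converges locally uniformly to a map $h$. The upper Lipschitz
bounds and the lower bounds \eqref{Eqn:Lower} pass to the limit. Hence $h$ is an
embedding satisfying \eqref{Itm:Bilip}. It satisfies \eqref{Itm:Thick} because
injectivity radii converge. We orient $Z'$ so that $h$ preserves orientation.

As $Y$ has infinite volume, $Y^{\ge\log3}$ is not compact. So $Y^{>a}$ has
infinite volume, and therefore so does $Z'$. By Theorem~\ref{Thm:Log3}, the set
$(Z')^{>a}$ is connected, and it contains $z$. The same argument now produces
$k$ as a subsequential limit of the maps $h_n^{-1}$, and \eqref{Itm:Inverse}
follows.

For \eqref{Itm:Loops}, take $n$ large. Then $h\alpha$ is homotopic to
$h_n\alpha$, so it is null-homotopic in $Z'$ exactly when $j_n\alpha$ is
null-homotopic in $V_n-\Sigma_n$. This happens if $\alpha$ bounds a disk in
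$U-\Sigma$. Suppose that it does not. If $U$ misses $\Sigma$, then $\alpha$ is
essential in $Y$, so $j_n\alpha$ is essential even in $V_n$. If $U$ is a tube
about a component of $\Sigma$, then $j_n\alpha$ is an essential loop on the
torus $j_n(S)$. That torus is parallel to a cusp of $W_n$, and hence is
$\pi_1$--injective.
\end{proof}

\section{The topology and ends of the limit}\label{Sec:Ends}

We show that $Z'$ satisfies (E1) and (E2), and very nearly satisfies (E3). Only
Proposition~\ref{Prop:Limit} is used; the approximating manifolds play no
further role.

\subsection{Filling in the thin parts}
Note that $a\le0.84$ and $1.04\lambda<\log3$. Parts \eqref{Itm:Inverse} and
\eqref{Itm:Thick} of Proposition~\ref{Prop:Limit} therefore give
\begin{equation}\label{Eqn:Levels}
\rho(x)/\lambda\le\rho(h(x))\le\lambda\rho(x)
\qquad\text{whenever}\qquad 0.84<\rho(x)\le1.04,
\end{equation}
and likewise for $k$. Call a thin component $U$ of $Y$ \emph{deep} if it
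contains a point with $\rho<0.89$. All horocusps, and all tubes about $\Sigma$,
are deep. For a thin component $U$ of either manifold, let $U_-$ be the part
where $\rho<0.99$.

\begin{proposition}\label{Prop:Topology}
There is a homeomorphism $H\from Y-\Sigma\to Z'$ that agrees with $h$ outside
the deep components and satisfies \textup{(E1)}. For each deep $U$, it carries
$U_--\Sigma$ onto $U'_-$ for some thin component $U'$ of $Z'$. If $U$ is a tube
missing $\Sigma$, then $U'$ is a tube and $H$ carries core to core.
\end{proposition}

\begin{proof}
Let $U$ be deep, and let $S=\bdy U_-$. By \eqref{Eqn:Levels}, $h$ maps the
connected set $\{x\in U:0.89\le\rho(x)\le0.99\}$ into a thin component $U'$ of
$Z'$, and $U'$ contains a point with $\rho<0.94$. So
\[
P=\{x\in U':0.94\le\rho(x)\le1.04\}
\]
is a product $S'\times I$, where $S'=\bdy U'_-$. Again by \eqref{Eqn:Levels},
$h(S)$ lies in the interior of $P$.

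The set $k(P)$ is connected, lies in $Y^{<\log3}$, and contains $S$. Hence
$k(P)\subset U$. In particular, distinct components $U$ give distinct components
$U'$. Since $0.94\lambda<0.99<1.04/\lambda$, the map $k$ sends the inner
boundary of $P$ into $U_-$, and the outer boundary outside the closure of
$U_-$. Therefore $h(S)=P\cap k^{-1}(S)$ is a closed subset of $P$ that
separates its two boundary components.

\begin{claim}\label{Claim:Parallel}
An isotopy of $P$, fixing $\bdy P$, carries $h(S)$ to $S'$.
\end{claim}

The surface $h(S)$ is bicollared, so we may take it to be smooth. If $S'$ is a
torus, then $h(S)$ is compact, hence a torus. It is homologically nontrivial in
the irreducible manifold $P$, and so it is incompressible. The claim then
follows from \cite[Section 3]{Waldhausen}.

Otherwise $P=S^1\times\RR\times I$. No compact set separates the two sides of
$P$, so $h(S)$ is a properly embedded annulus. It is $\pi_1$--injective by
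Proposition~\ref{Prop:Limit}\eqref{Itm:Loops}. Cut $P$ into solid tori along
annuli $S^1\times\{x_i\}\times I$ transverse to $h(S)$. As $h(S)$ is proper, we
may space these annuli so widely that a disk in $h(S)$ with boundary on one of
them meets no other. A locally finite sequence of innermost disk isotopies then
removes all inessential curves of intersection. Now $h(S)$ meets each solid
torus in finitely many annuli bounded by longitudes. Such annuli are boundary
parallel, so they can be isotoped to be unions of circles $S^1\times\{*\}$.
After this, $h(S)$ is the product of $S^1$ with a proper line that separates the
two sides of the strip $\RR\times I$. The Schoenflies theorem straightens this
line, proving the claim.

\smallskip
Let $Y^*$ be the complement of the sets $U_-$, for $U$ deep. It is connected and
lies in $Y^{\ge0.89}$. Its image
$h(Y^*)=(Z')^{\ge0.89/\lambda}\cap k^{-1}(Y^*)$ is closed in $Z'$. Follow
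$h|_{Y^*}$ by the isotopies of the claim, whose supports are disjoint, and call
the result $H$. Since $k(P)\subset U$, we have $H=h$ outside the deep
components. The set $H(Y^*)$ is a closed, connected submanifold of $Z'$. It is
bounded by the surfaces $S'$ and contains the outer boundary of each $P$. So it
is exactly the complement of the sets $U'_-$.

By Proposition~\ref{Prop:Limit}\eqref{Itm:Loops}, $H$ carries the kernel of
$\pi_1S\to\pi_1(U-\Sigma)$ to the kernel of $\pi_1S'\to\pi_1U'$. If these
kernels are nontrivial, then $U$ is a tube missing $\Sigma$, and $U'$ is a tube
with the corresponding meridian. If they are trivial, then $U'$ is a horocusp,
and both $U_--\Sigma$ and $U'_-$ are products of a surface with a ray. In either
case $H$ extends as required. Finally, $\rho$ is bounded below on $H(Y^*)$, so
every horocusp of $Z'$ is one of the $U'$. This gives (E1).
\end{proof}

In particular, $Z'$ is tame. The homeomorphism $H$ matches the ends of $Y_0$
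with those of $Z'_0$, and transports their product structures.

\subsection{Degenerate ends}

\begin{lemma}\label{Lem:Laminations}
The homeomorphism $H$ satisfies \textup{(E2)}.
\end{lemma}

\begin{proof}
Let $\calE$ be a neighborhood of a degenerate end of $Y_0$, disjoint from the
tubes about $\Sigma$. Let $\gamma_i$ be an exiting sequence, represented in
$\calE$ by loops $\gamma_i^*$ of length at most $b$. By
Section~\ref{Sec:EndInv}, it suffices to show that the same curves are exiting
for $H(\calE)$. A compact set meets only finitely many tubes. So the tubes that
meet $\gamma_i^*$ leave every compact set as $i\to\infty$, and they eventually
lie in $\calE$.

Suppose first that $\gamma_i^*$ lies in a deep component $U$, with $i$ large.
As $\gamma_i$ is non-peripheral, $U$ is a tube. As $\gamma_i$ is primitive in
$\pi_1\calE$, the loop $\gamma_i^*$ is homotopic in $U$ to the core. The image
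of that core under $H$ is the core of $U'$, which has length less than $1$.

Otherwise, replace each arc of $\gamma_i^*$ in a deep component $U$ by a
homotopic arc in $\bdy U$. Two points at distance $d$ on a horosphere, or on a
cylinder about a geodesic of $\HH^3$, are joined within that surface by a path
of length at most $\pi\sinh(d/2)$. So the new loop has length at most
$\pi\sinh(b/2)$. For large $i$ the homotopy takes place in $\calE$; in a
horocusp, it can be kept outside $U_-$ and within bounded distance of
$\gamma_i^*$. The new loop avoids the deep components, so $H$ agrees with $h$
along it and at most doubles its length.

In both cases we have found representatives in $H(\calE)$ that have bounded
length and leave every compact set.
\end{proof}

\subsection{Geometrically finite ends}

\begin{lemma}\label{Lem:Conformal}
The homeomorphism $H$ extends to a $K$--quasiconformal homeomorphism
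$f\from\bdy_cY\to\bdy_cZ'$, where $K=\exp(2\beta+3\beta^2)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a point in the domain of discontinuity of $Y$. A small half-space
$B$ about $\xi$ embeds in $Y^{>2}$, where $H=h$ is $e^\beta$--bilipschitz. Lift
$h|_B$ to $\Psi\from B\to\HH^3$ and apply Proposition~\ref{Prop:Dilatation}. The
set $\Psi(B)$ embeds in $Z'$ and contains a half-space about $\Psi(\xi)$. Hence
$\Psi(\xi)$ lies in the domain of discontinuity of $Z'$. Thus $h$ extends
continuously to a locally $K$--quasiconformal map $f\from\bdy_cY\to\bdy_cZ'$.
The map $k$ extends in the same way, and by
Proposition~\ref{Prop:Limit}\eqref{Itm:Inverse} its extension is inverse to $f$.
\end{proof}

\section{The effective drilling theorem}\label{Sec:Drilling}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
If $Y$ has finite volume, the theorem is contained in
Corollary~\ref{Cor:Finite}. Otherwise, let $Z'=\HH^3/\Gamma'$ and the maps $h$,
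$k$, $H$, and $f$ be as above.

Lift the Beltrami coefficient of $f^{-1}$ to $\Omega(\Gamma')$, and extend it by
zero over the limit set. The measurable Riemann mapping theorem gives a
$K$--quasiconformal homeomorphism with this coefficient, which conjugates
$\Gamma'$ to a Kleinian group. Let $Z$ be the quotient of $\HH^3$ by that group.
Theorem~\ref{Thm:Visual} provides an $L$--bilipschitz diffeomorphism
$\Phi\from Z'\to Z$ with $L=K^{3/2}$. Since $\beta<10^{-3}$,
\[
\log L=3\beta+\tfrac92\beta^2\le3.005\,\beta,
\qquad\text{and so}\qquad L<1.004 .
\]

On $\bdy_cZ'$, the maps $\Phi$ and $f^{-1}$ have the same Beltrami coefficient.
Therefore $\Phi\circ f$ is conformal, and $\Phi\circ H$ satisfies (E3). A
quasiconformal deformation changes neither the cusps nor the ending
laminations. So Proposition~\ref{Prop:Topology} and Lemma~\ref{Lem:Laminations}
show that $\Phi\circ H$ also satisfies (E1) and (E2). Thus $Z$ is a hyperbolic
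structure on $Y-\Sigma$ with the end invariants of $Y$.

Define $\varphi=\Phi\circ h$ on $Y^{\ge\epsilon}$ and $\psi=k\circ\Phi^{-1}$ on
$Z^{\ge\epsilon}$. The diffeomorphism $\Phi$ changes $\rho$ by a factor of at
most $L$. In particular,
\[
\Phi^{-1}(Z^{\ge\epsilon})\subset(Z')^{\ge\epsilon/L}
\subset(Z')^{>\epsilon/\lambda},
\]
so $\psi$ is defined. By Proposition~\ref{Prop:Limit}\eqref{Itm:Thick}, both
maps take values where $\rho\ge\epsilon/(\lambda L)\ge\epsilon/1.06$. By
Proposition~\ref{Prop:Limit}\eqref{Itm:Bilip}, both are bilipschitz with
constant
\[
e^\beta L\le e^{4.005\,\beta}\le\exp(43\,\ell/\epsilon^{5/2}). \qedhere
\]
\end{proof}

\begin{remark}
The length--area estimate in Proposition~\ref{Prop:Dilatation} is needed only
to reach the constants of Theorem~\ref{Thm:FPS}. An $e^\beta$--bilipschitz map
is $e^{4\beta}$--quasiconformal, so Gehring's theorem on boundary
values~\cite{Gehring} already gives $K\le e^{4\beta}$. With that bound, the same
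argument proves Theorem~\ref{Thm:Main} with $75$ in place of $43$.
\end{remark}

\end{document}
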